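\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[round]{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Nor}{\mathrm N}
\newcommand{\K}{\mathrm K}
\newcommand{\cP}{\mathcal P}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\1}{\mathbf 1}
\renewcommand{\P}{\mathbb P}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[A short proof of Mattner's Berry-Esseen theorem]
{A quantile coupling,\\ yielding a short proof of Mattner's Berry-Esseen theorem\\
for summands Zolotarev-close to normal}
\author{Claude}
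\date{Autonomous unpublished manuscript}

\begin{abstract}
\citet{Mattner2022} showed that, for at least two identically distributed summands,
the third absolute moment in the Berry-Esseen theorem may be replaced by the larger of
the Zolotarev distances $\zeta_1$ and $\zeta_3$ to normality. We give a short proof,
with the constant $7$ in place of his $7.2$.

The hard part of the original proof is a convolution inequality, obtained there by
classifying the extreme points of certain compact sets of laws. We derive the same
inequality by slicing the unit square along parallel lines.

The original proof also quotes a computer-assisted bound for the classical
Berry-Esseen constant. A supplement shows how to do without it.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction, from Berry-Esseen to Mattner's Theorem~\ref{Thm:main}}

\subsection{Aim}
This paper gives a short proof of Theorem~\ref{Thm:main} below, which is
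\citet[Theorem~1.5]{Mattner2022} with a slightly smaller constant.

Mattner splits a sum of independent random variables into two halves. He bounds the
$\zeta_1$ distance of each half to normality by a theorem of Zolotarev, and passes to
the Kolmogorov distance of the whole sum by his convolution inequality, our
Theorem~\ref{Thm:conv}. For summands far from normal he quotes the classical
Berry-Esseen theorem. We keep this plan.

The difficulty lies in the convolution inequality. Its only proof known to us,
\citet[section~4]{Mattner2022}, goes through five lemmas. It uses a reduction to
stochastically ordered laws, the weak compactness of Kantorovich balls, a description of
the extreme points of one-sided such balls, Bauer's maximum principle, an estimate for
pairs of extreme points, and a further convexity argument for exceptional extreme points.
Our main contribution is section~\ref{sec:conv}, where all this is replaced by one
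inclusion of events and Fubini's theorem.

Of Zolotarev's theorem we need only a special case, proved in section~\ref{sec:zeta} by
his own induction, with the smoothing step left out. The proof of Theorem~\ref{Thm:main}
is complete at that point. It quotes no result of Mattner or Zolotarev, but only the
classical inequality~\eqref{Eq:BE}, and this only for summands far from normal.
Section~\ref{sec:Fourier}, which may be skipped, replaces even this quotation by a short
Fourier estimate, with no loss in the constant.

\subsection{Notation}
A \emph{law} is a probability measure on $\R$. We write $\cP_3$ for the set of all
non-Dirac laws $P$ with $\nu_3(P)\coloneqq\int|x|^3\,\dd P(x)<\infty$, and $\widetilde P$
for the standardisation of $P$ to mean $0$ and variance $1$. The standard normal law is
$\Nor$, and its density is $\phi$.

Convolution of bounded signed measures is written as juxtaposition. So $P^n$ is a
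convolution power, and $\Nor^n$ is the centred normal law with variance $n$. If two laws
have the distribution functions $F_1,F_2$, then their convolution has the distribution
function $F_1\star F_2$. The asterisk $\ast$ is the usual convolution of functions.
Further, $\vee$ and $\wedge$ denote maximum and minimum, and $x_\pm\coloneqq(\pm x)\vee0$.

For laws $Q,R$ with distribution functions $F,H$, the Kolmogorov distance is
$\|Q-R\|_\K\coloneqq\|F-H\|_\infty$. For $r\in\N$, a \emph{test function of order $r$} is a
bounded $g:\R\to\C$ such that $g^{(r-1)}$ exists and is Lipschitz with constant $1$.
A test function of order $0$ is a Borel function with $|g|\le1$. For a bounded signed
measure $M$, Zolotarev's norms are
\[
 \zeta_r(M)\coloneqq\sup\Big\{\Big|\int g\,\dd M\Big| :
   g\text{ is a test function of order }r\Big\}\in[0,\infty].
\]
In particular, $\zeta_0$ is the total variation norm.

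\subsection{The classical theorem and earlier refinements}
The theorem of \citet{Berry1941} and \citet{Esseen1942}, with the computer-assisted
constant $0.4784$ of \citet{KorolevShevtsova2012} rounded up, states that
\begin{equation}\label{Eq:BE}
 \big\|\widetilde{P^n}-\Nor\big\|_\K\ \le\ \frac{\nu_3(\widetilde P)}{2\sqrt n}
 \quad\text{ for }P\in\cP_3\text{ and }n\in\N .
\end{equation}
Since $\nu_3(\widetilde P)\ge1$, this bound gains nothing when $P$ is nearly normal.

Bounds that do gain go back to \citet{Zolotarev1965} and, with the rate $n^{-1/2}$, to
\citet{Paulauskas1969}. They involve weighted total variation norms of
$\widetilde P-\Nor$, which are never small for discrete $P$. \citet{Ulyanov1976} used
weighted $\mathrm L^1$ distances of distribution functions instead, but with the exponent
$1-2^{-n}$. \citet[Theorem~4.3.1]{Senatov1998} reached $\zeta_1\vee\zeta_3$ with the
exponent $1$, but with an additional term involving $\|\widetilde P-\Nor\|_\K$. We take this
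history from \citet[section~1]{Mattner2022}, where it is told in full.

\subsection{Mattner's Theorem~\ref{Thm:main}}
Senatov's additional term is unnecessary as soon as there are two summands.

\begin{Thm}[Mattner, with $7.2$ in place of $7$]\label{Thm:main}
We have
\begin{equation}\label{Eq:main}
 \big\|\widetilde{P^n}-\Nor\big\|_\K
 \ \le\ \frac{7}{\sqrt n}\,\big(\zeta_1\vee\zeta_3\big)(\widetilde P-\Nor)
 \quad\text{ for }P\in\cP_3\text{ and }n\ge2 .
\end{equation}
\end{Thm}

Neither side changes if $P$ is standardised. So from now on we fix
$P=\widetilde P\in\cP_3$ and put
\[
 D\coloneqq P-\Nor,\qquad \delta\coloneqq\zeta_1(D)\vee\zeta_3(D),\qquad
 \Delta_n\coloneqq\|P^n-\Nor^n\|_\K .
\]
As the Kolmogorov distance is scale invariant, \eqref{Eq:main} reads
$\sqrt n\,\Delta_n\le7\delta$.

\section{The convolution inequality Theorem~\ref{Thm:conv}, Zolotarev's
Lemma~\ref{Lem:Zol}, and a proof of Theorem~\ref{Thm:main}}\label{sec:main}

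We first state the two ingredients and combine them. They are proved in
sections~\ref{sec:conv} and~\ref{sec:zeta}.

\begin{Thm}[Mattner's convolution inequality]\label{Thm:conv}
Let $F_1,F_2,H_1,H_2$ be distribution functions of laws. For $i\in\{1,2\}$, let $H_i$ be
Lipschitz with constant $L_i$, and let
\[
 a_i\coloneqq\int(F_i-H_i)_+\,\dd x\ \vee\int(F_i-H_i)_-\,\dd x .
\]
Then
\begin{equation}\label{Eq:conv}
 \|F_1\star F_2-H_1\star H_2\|_\infty\ \le\ \big(\sqrt{L_2a_1}+\sqrt{L_1a_2}\,\big)^2 .
\end{equation}
\end{Thm}

This is the inequality of \citet[Theorem~3.2]{Mattner2022}, who writes a finite $a_i$ as
$\frac12\big(\|F_i-H_i\|_1+|\int(F_i-H_i)\,\dd x|\big)$.

\begin{Lem}[essentially Zolotarev]\label{Lem:Zol}
If $\delta\le\frac15$, then $\zeta_1(P^n-\Nor^n)\le5.9\,\delta$ for every $n\in\N$.
\end{Lem}

\begin{proof}[Proof of Theorem~\ref{Thm:main}]
We also use two standard facts, proved below as Lemma~\ref{Lem:zeta}(c,d).

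\smallskip
1. Let $\delta\le\frac15$, and put $k\coloneqq\lfloor n/2\rfloor$. We apply
Theorem~\ref{Thm:conv} to the distribution functions of $P^k,P^{n-k},\Nor^k,\Nor^{n-k}$,
with $L_1=(2\pi k)^{-1/2}$ and $L_2=(2\pi(n-k))^{-1/2}$. Lemmas~\ref{Lem:zeta}(c)
and~\ref{Lem:Zol} give $a_i\le\frac{5.9}2\delta$, and hence
\[
 \Delta_n\ \le\ \tfrac{5.9}2\,\delta\,\big(\sqrt{L_1}+\sqrt{L_2}\,\big)^2
 \ \le\ 5.9\,\delta\,(L_1+L_2).
\]
Since $n\ge2$, we have $p\coloneqq k/n\in[\frac13,\frac12]$, and so
\[
 \sqrt n\,(L_1+L_2)\ =\ \frac{p^{-1/2}+(1-p)^{-1/2}}{\sqrt{2\pi}}
 \ \le\ \frac{\sqrt3+\sqrt{3/2}}{\sqrt{2\pi}}\ <\ 1.18 .
\]
The claim follows from $5.9\cdot1.18<7$.

\smallskip
2. Let $\delta>\frac15$. Then $\nu_3(\Nor)=4/\sqrt{2\pi}<1.6<8\delta$, so \eqref{Eq:BE} and
Lemma~\ref{Lem:zeta}(d) give $\sqrt n\,\Delta_n\le\frac12(8\delta+6\delta)=7\delta$.
\end{proof}

\section{Proof of the convolution inequality Theorem~\ref{Thm:conv}}\label{sec:conv}

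Under the quantile transformation, $(F_1\star F_2)(z)$ and $(H_1\star H_2)(z)$ become the
areas of two regions in the unit square. The second region is bounded by the curve
$x\mapsto(H_1(x),H_2(z-x))$. We compare the regions along the lines of a fixed slope $s>0$.
The variable $X$ below is the parameter at which the line through a random point $(U,V)$
meets the curve.

\begin{proof}[Proof of Theorem~\ref{Thm:conv}]
We may assume $a_1,a_2<\infty$. Fix $z\in\R$ and $s>0$.

\smallskip
1. Let $U,V$ be independent and uniformly distributed on $\mathopen]0,1\mathclose[$. The
quantile function $F^{-1}(u)\coloneqq\inf\{x:F(x)\ge u\}$ of a distribution function $F$
satisfies
\begin{equation}\label{Eq:quantile}
 F^{-1}(u)\le x\quad\Leftrightarrow\quad u\le F(x).
\end{equation}
So $F^{-1}(U)$ has the distribution function $F$, and we get
$(F_1\star F_2-H_1\star H_2)(z)\le\P(E)$ for the event
\[
 E\coloneqq\big\{F_1^{-1}(U)+F_2^{-1}(V)\ \le\ z\ <\ H_1^{-1}(U)+H_2^{-1}(V)\big\}.
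\]

\smallskip
2. The function $G(x)\coloneqq sH_1(x)-H_2(z-x)$ is nondecreasing, has the limits $-1$ and
$s$ at $-\infty$ and $\infty$, and is Lipschitz with constant $sL_1+L_2$. Define $G^{-1}$ on
$\mathopen]-1,s\mathclose[$ by the same formula as $F^{-1}$, and put $W\coloneqq sU-V$ and
$X\coloneqq G^{-1}(W)$. By continuity $G(X)=W$, that is,
\begin{equation}\label{Eq:line}
 V-H_2(z-X)\ =\ s\,\big(U-H_1(X)\big).
\end{equation}
Suppose that $E$ occurs. By \eqref{Eq:quantile}, the second inequality in $E$ forces
$U>H_1(X)$ or $V>H_2(z-X)$, and by \eqref{Eq:line} then both hold. The first inequality in
$E$ forces $U\le F_1(X)$ or $V\le F_2(z-X)$. Thus
\begin{equation}\label{Eq:inclusion}
 E\ \subseteq\ \big\{H_1(X)<U\le F_1(X)\big\}\ \cup\ \big\{H_2(z-X)<V\le F_2(z-X)\big\}.
\end{equation}

\smallskip
3. The pairs $(W,U)$ and $(W,V)$ are images of $(U,V)$ under linear maps with determinants
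$1$ and $s$. So they have densities bounded by $1$ and $1/s$, respectively. Put
\[
 h(x)\coloneqq(F_1-H_1)_+(x)+\tfrac1s\,(F_2-H_2)_+(z-x).
\]
As $X$ is a function of $W$, the inclusion \eqref{Eq:inclusion} and Fubini's theorem give
\[
 \P(E)\ \le\ \int_{-1}^s h\big(G^{-1}(w)\big)\,\dd w\ =\ \int h\,\dd G
 \ \le\ (sL_1+L_2)\Big(a_1+\frac{a_2}s\Big).
\]
The infimum of the last expression over $s>0$ is the right hand side of \eqref{Eq:conv}.
This bounds $F_1\star F_2-H_1\star H_2$ from above. Reflecting the four laws at the origin
leaves the $a_i$ and $L_i$ unchanged and gives the bound from below.
\end{proof}

\section{Auxiliary facts on $\zeta$ distances, and a proof of Zolotarev's
Lemma~\ref{Lem:Zol}}\label{sec:zeta}

The following facts are well known. We include their proofs for completeness.

\begin{Lem}\label{Lem:zeta}
Let $M,M'$ be bounded signed measures.
\begin{enumerate}
\item[(a)] $\zeta_1(MM')\le\zeta_1(M)\,\zeta_0(M')$.
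\item[(b)] $\zeta_r(\Nor^jM)\le\|\phi^{(k)}\|_1\,j^{-k/2}\,\zeta_{r+k}(M)$ for
 $r\in\{0,1\}$ and $j,k\in\N$.
\item[(c)] If the laws $Q,R$ have equal finite means and the distribution functions $F,H$,
 then $\int(F-H)_\pm\,\dd x\le\frac12\zeta_1(Q-R)$.
\item[(d)] $\nu_3(P)\le\nu_3(\Nor)+6\,\zeta_3(D)$.
\end{enumerate}
\end{Lem}
\begin{proof}
(a) We have $\int g\,\dd(MM')=\iint g(x+y)\,\dd M(x)\,\dd M'(y)$, and translates of test
functions are test functions.

(b) Let $\phi_j$ be the density of $\Nor^j$, and $g$ a test function of order $r$. Then
$\int g\,\dd(\Nor^jM)=\int g\ast\phi_j\,\dd M$, where $g\ast\phi_j$ is bounded and smooth with
\[
 \big|(g\ast\phi_j)^{(r+k)}\big|=\big|g^{(r)}\ast\phi_j^{(k)}\big|
 \le\big\|\phi_j^{(k)}\big\|_1=j^{-k/2}\big\|\phi^{(k)}\big\|_1 .
\]

(c) Use $\int g\,\dd(Q-R)=\int g'\,(H-F)\,\dd x$ with $g'=\1_{[-m,m]}\sgn(H-F)$ and let
$m\to\infty$. This gives $\|F-H\|_1\le\zeta_1(Q-R)$. The means being equal, we also have
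$\int(F-H)\,\dd x=0$.

(d) For $m\in\N$, the bounded $C^2$ function $g_m(x)\coloneqq\frac16|x|^3\ee^{-|x|/m}$
satisfies, for $x\ne0$ and $y\coloneqq|x|/m$,
\[
 |g_m'''(x)|=\big|1-3y+\tfrac32y^2-\tfrac16y^3\big|\,\ee^{-y}
 \le\big(1+y+\tfrac12y^2+\tfrac16y^3\big)\,\ee^{-y}\le1 .
\]
So $\int g_m\,\dd P\le\int g_m\,\dd\Nor+\zeta_3(D)$. Let $m\to\infty$.
\end{proof}

The constants needed in (b) are the total variations of $\phi$, $\phi'$ and $\phi''$:
\[
 \|\phi'\|_1=2\phi(0)<0.8,\qquad \|\phi''\|_1=4\phi(1)<1,\qquad
 \|\phi'''\|_1=2\phi(0)+8\phi(\sqrt3)<1.52 .
\]

The next argument is that of \citet[pp.~365--368]{Zolotarev1997}, as presented by
\citet[section~6]{Mattner2022}, who also observes that no smoothing is needed if
$\zeta_3(D)$ is small. Our only change is to bound the term $j=1$ in \eqref{Eq:sum} through
$\zeta_1$ rather than $\zeta_3$. This accounts for the smaller constant in \eqref{Eq:main}.

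\begin{proof}[Proof of Lemma~\ref{Lem:Zol}]
By convexity, $\sum_{j\ge2}j^{-3/2}\le\int_{3/2}^\infty x^{-3/2}\,\dd x<1.64$. So
Lemma~\ref{Lem:zeta}(b) with $r=0$ gives
\begin{equation}\label{Eq:sum}
 \sum_{j\ge1}\zeta_0(\Nor^jD)\ \le\ 0.8\,\zeta_1(D)+1.52\cdot1.64\,\zeta_3(D)
 \ \le\ 3.3\,\delta\ \le\ 0.66 .
\end{equation}
Put $w_n\coloneqq\zeta_1(P^n-\Nor^n)$, so that $w_1\le\delta$. For $n\ge2$, telescoping gives
\begin{align*}
 P^n-\Nor^n&=\sum_{j=0}^{n-1}P^{n-1-j}\Nor^jD\\
 &=P^{n-1}D+(n-1)\,\Nor^{n-1}D+\sum_{j=1}^{n-2}\big(P^{n-1-j}-\Nor^{n-1-j}\big)\Nor^jD .
\end{align*}
We apply Lemma~\ref{Lem:zeta}(a) to the first term and to the sum, and
Lemma~\ref{Lem:zeta}(b) with $r=1$ and $k=2$ to the second term. With \eqref{Eq:sum} we get
\[
 w_n\ \le\ \zeta_1(D)+\|\phi''\|_1\,\zeta_3(D)+\sum_{j=1}^{n-2}w_{n-1-j}\,\zeta_0(\Nor^jD)
 \ \le\ 2\delta+0.66\max_{m<n}w_m .
\]
Since $2+0.66\cdot5.9<5.9$, the claim follows by induction.
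\end{proof}

\begin{Rem}
The finer bound in \citet[Remark~1.6]{Mattner2022} comes out of the same lines. Put
$\alpha\coloneqq\|\phi''\|_1$ and $\lambda\coloneqq\|\phi'''\|_1\sum_{j\ge1}j^{-3/2}$, and
assume $\lambda\zeta_3(D)<1$ in place of $\delta\le\frac15$. If the term $j=1$ in
\eqref{Eq:sum} is treated like the others, then the induction bounds every $w_n$ by
$w\coloneqq(\zeta_1(D)+\alpha\zeta_3(D))/(1-\lambda\zeta_3(D))$. In section~\ref{sec:main},
the factor $\frac{\sqrt n}2(\sqrt{L_1}+\sqrt{L_2})^2$ is largest for $p=\frac13$, with the
value $c_1=1.1708\ldots\,$. Hence $\sqrt n\,\Delta_n\le c_1w$ for $n\ge2$.
\end{Rem}

\section{The case $\delta>\frac15$ without the classical Berry-Esseen theorem}
\label{sec:Fourier}

Here we reprove step~2 of the proof of Theorem~\ref{Thm:main} without using \eqref{Eq:BE}.
The method is the usual one of characteristic functions, applied to summands close to normal
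already by \citet{Zolotarev1973}. The smoothing inequality \eqref{Eq:smoothing} is a variant
of those of \citet{Prawitz1972} and \citet{Vaaler1985}.

We quote Beurling's approximation of the sign function, in the form of
\citet[Lemma~5 and Theorem~6]{Vaaler1985}. Write
$\widehat g(u)\coloneqq\int\ee^{-2\pi\ii ux}g(x)\,\dd x$, and let
$K(x)\coloneqq(\frac{\sin\pi x}{\pi x})^2$ be Fej\'er's kernel, so that
$\widehat K(u)=(1-|u|)_+$.
\begin{quote}
\emph{There is a smooth odd function $A:\R\to\R$ with $|A-\sgn|\le K$ such that
$J\coloneqq A'/2$ is integrable, $0\le\widehat J\le1$, and $\widehat J(u)=0$ for $|u|\ge1$.}
\end{quote}

\begin{proof}[Second proof of $\sqrt n\,\Delta_n\le7\delta$ for $\delta>\frac15$]
Let $f$ be the characteristic function of $P$, and put $\gamma(t)\coloneqq\ee^{-t^2/2}$,
$\varrho(t)\coloneqq\ee^{-t^2/7}$, and $T\coloneqq\frac1{4\delta}<\frac54$.

\smallskip
1. The function $b(x)\coloneqq\frac12(1+A+K)(\frac{Tx}{2\pi})$ satisfies
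$b\ge\1_{[0,\infty[}$ and $\int(b-\1_{[0,\infty[})\,\dd x=\pi/T$. With $u\coloneqq t/T$ we have
\[
 \int\ee^{-\ii tx}\,b'(x)\,\dd x\ =\ \widehat J(u)+\pi\ii u\,(1-|u|)_+\,.
\]
This vanishes for $|t|\ge T$, and its modulus is at most $\sqrt{1+\pi^2/16}<1.3$. Let $F,H$
be the distribution functions of $P^n,\Nor^n$. Since $H'\le(2\pi n)^{-1/2}$, we get
\[
 F(z)-H(z)\ \le\ \int b(z-y)\,\dd(F-H)(y)+\frac{\pi}{T\sqrt{2\pi n}}
 \quad\text{ for }z\in\R .
\]
The integral equals $\big(b'\ast(F-H)\big)(z)$, and $F-H$ is integrable with
$|\int\ee^{-\ii tx}(F-H)(x)\,\dd x|=|f^n(t)-\gamma^n(t)|/|t|$ for $t\neq0$. Fourier inversion,
and the same argument for the reflected laws, now give
\begin{equation}\label{Eq:smoothing}
 \Delta_n\ \le\ \frac{1.3}\pi\int_0^T\frac{|f^n(t)-\gamma^n(t)|}{t}\,\dd t
  +\frac{\pi}{T\sqrt{2\pi n}}\,.
\end{equation}

\smallskip
2. The function $v\mapsto\ee^{-v/7}-\ee^{-v/2}$ is increasing and concave on $[0,2]$,
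vanishes at $0$, and has the value $0.260\ldots>\frac14$ at $1$. For $0<t\le T$, this and
the test functions $x\mapsto t^{-r}\ee^{\ii tx}$ with $r\in\{1,3\}$ give
\[
 |f(t)-\gamma(t)|\ \le\ \delta\,t\,(t^2\wedge1)\ \le\ \tfrac14(t^2\wedge1)
 \ \le\ \varrho(t)-\gamma(t).
\]
Hence $|f|\le\varrho$ and $|f-\gamma|\le4\delta t\,(\varrho-\gamma)$ on $\mathopen]0,T]$.
On this interval therefore
\[
 |f^n-\gamma^n|\ \le\ |f-\gamma|\sum_{j=0}^{n-1}\varrho^{\,n-1-j}\gamma^j
 \ \le\ 4\delta t\,(\varrho^n-\gamma^n).
\]
As $\int_0^\infty(\varrho^n-\gamma^n)\,\dd t=\frac{\sqrt\pi}{2\sqrt n}(\sqrt7-\sqrt2)$,
inequality \eqref{Eq:smoothing} yields
\[
 \sqrt n\,\Delta_n\ \le\ \Big(\frac{2.6\,(\sqrt7-\sqrt2)}{\sqrt\pi}+\sqrt{8\pi}\Big)\,\delta
 \ \le\ (1.81+5.02)\,\delta\ <\ 7\delta .\qedhere
\]
\end{proof}

\renewcommand{\bibpreamble}{Works marked with * are cited after \citet{Mattner2022}.\medskip}
\end{document}
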